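\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\Remarks{\medskip\noindent{\bf Remarks: }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\var}{\varepsilon}

\begin{document}

\title[Convergence to equilibrium for Newtonian hard spheres]
{Convergence to equilibrium, uniformly in time, for a dilute gas of Newtonian hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N$ hard spheres of diameter $\var$ obeying Newton's laws in a periodic box, we prove that the spatially homogeneous Boltzmann equation is valid uniformly for $t\in[0,\infty)$, in the dilute limit where $\var\to0$ and then $N\to\infty$. The gas therefore relaxes to the Maxwellian at the rate given by the linearized spectral gap, and is found in equilibrium at every later time. Convergence to equilibrium, in positions and velocities, needs no chaos assumption: it holds for initial densities with entropy $O(N)$. The system is closed and carries no noise. The proof shows that, however long the gas has been running, the law of its next collisions is dominated by that of a Kac process, with a constant independent of $N$.
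\end{abstract}

\maketitle

\textbf{Mathematics Subject Classification (2020)}: 82C40, 35Q20, 37C83.

\textbf{Keywords}: hard spheres; Boltzmann equation; convergence to equilibrium; uniform in time; Kac's process; semi-dispersing billiard.

\tableofcontents

\section{Introduction}

We study the large time behavior of a deterministic gas of hard spheres in a periodic box. Kinetic theory says that solutions of the spatially homogeneous Boltzmann equation approach the Maxwellian at the exponential rate given by the linearized operator \cite{Mo}. But in a box the equation has been derived from mechanics only on time intervals which are bounded, or grow very slowly with the number of particles \cite{La,DHM2}. Ergodic theory describes the limit $t\to\infty$ for each fixed system \cite{Si}, but does not say when this limit is reached. For very small spheres we connect the two theories by
\begin{itemize}
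\item proving that the homogeneous Boltzmann equation describes the gas uniformly on the whole half-line $t\ge0$;
\item proving that the gas comes close to equilibrium within a bounded number of mean free times, and is close to it at each later time, even if the particles are not independent initially.
\end{itemize}

\subsection{The problem and its motivation}

Consider $N$ spheres of diameter $\var$ in $\T^3=\R^3/\Z^3$, with positions $X=(x_i)$ and velocities $V=(v_i)$. They move freely until $x_i-x_j=\var\omega$ for some $\omega\in\Sp$ with $u\cdot\omega<0$, where $u=v_i-v_j$. The two velocities are then replaced by
\begin{equation}\label{coll}
v_i'=v_i-(u\cdot\omega)\,\omega,\qquad v_j'=v_j+(u\cdot\omega)\,\omega .
\end{equation}
The flow is defined for almost every state and preserves Lebesgue measure \cite{Al}. We take the mean free time $(N\var^2)^{-1}$ as the unit of time, and set
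\[
\nu_t=\frac1N\sum_i\delta_{(x_i(t),v_i(t))},\qquad \mu_t=\frac1N\sum_i\delta_{v_i(t)} .
\]
When $N\var^2$ is small, a particle crosses the box many times between two collisions. One then expects $\mu_t$ to follow the spatially homogeneous Boltzmann equation, whose weak form is
\begin{equation}\label{B}
\frac{d}{dt}\int\psi\,df_t=\frac12\iiint (u\cdot\omega)_-\,
\big(\psi'+\psi_*'-\psi-\psi_*\big)\,d\omega\,df_t(v)\,df_t(v_*) .
\end{equation}
Here $u=v-v_*$, $\psi_*=\psi(v_*)$, and primes refer to \eqref{coll}. A weak solution is \emph{conservative} if it preserves mass, momentum and energy. Let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. The following result is due to Mouhot \cite{Mo} for $L^1$ data and to Lu and Mouhot \cite{LM1,LM2} for measures.

\begin{theorem}\label{th:LM}
Let $f_0$ be a probability measure on $\R^3$ with $\int v\,df_0=0$ and $\int|v|^2df_0=3$. Then \eqref{B} has a unique conservative weak solution, and $\|f_t-M\|_{TV}\le C_*e^{-\lambda t}$. Here $\lambda>0$ is the spectral gap of the operator linearized at $M$, and $C_*$ is an absolute constant.
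\end{theorem}

The reason given in \cite[Section 1.1]{Mo} for seeking such a rate is that the Boltzmann equation cannot be trusted for very large times, so that the relaxation time must be compared with the time of validity of the model. The underlying question concerns the mechanical system. Does it relax as \eqref{B} predicts, and is it still in equilibrium afterwards? The only randomness is in the initial state, and reversibility allows correlations created by early collisions to return at any later time.

\subsection{Assumptions on the initial data}

Let $F_N$ be probability densities on $(\T^3\times\R^3)^N$, independent of $\var$. The initial state has law $F_N$, conditioned on the spheres not overlapping. Limits in the following assumptions are taken under $F_N$.
\begin{itemize}
\item[{\bf A.}] For some $h$ and all $N$, $\int F_N\log(F_N/M^{\otimes N})\le hN$.
\item[{\bf B.}] $N^{-1}\sum_i(v_i,|v_i|^2)\to(0,3)$ in probability as $N\to\infty$.
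\item[{\bf C.}] $\mu_0\to f_0$ weakly, in probability, with $f_0$ as in Theorem~\ref{th:LM}.
\end{itemize}
Assumption {\bf B} is essentially a normalization. All three hold for $F_N=g^{\otimes N}$, where $g(x,v)$ is any density with finite entropy, zero momentum and energy $\int|v|^2g=3$. In that case $f_0=\int g\,dx$.

\subsection{Existing results and difficulties}

In the Boltzmann--Grad scaling, where $N\var^2$ is constant, Lanford \cite{La} derived the Boltzmann equation for short times; see also \cite{GST}. Illner and Pulvirenti \cite{IP} reached all times for a small cloud in vacuum, which disperses without relaxing. Deng, Hani and Ma \cite{DHM1,DHM2} reached the lifespan of a regular solution, and on the torus they allow times $t\ll(\log|\log\var|)^{1/2}$. Their result has been extended to short-range potentials \cite{DJW}.

For fixed $N$ and $\var$ the system is hyperbolic and ergodic, by work of Sinai and Chernov, Sim\'anyi and Sz\'asz, and Sim\'anyi \cite{SC,SS,Si}. These theorems give no time scale. For $N=2$ the limit $\var\to0$ is that of the periodic Lorentz gas, which is known on bounded time intervals \cite{MS,CG}; its free paths are not exponential \cite{BGW}. Limits of rare interactions between billiard particles are studied in \cite{DN,BGNST}. Finally, for Kac's stochastic model \cite{Kac}, convergence to \eqref{B} is due to Sznitman \cite{Sz}, and it is uniform in time by \cite{MM,He}.

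To our knowledge, no derivation that is uniform in time was known for a closed deterministic gas far from equilibrium in a box. There are three obstacles.
\begin{itemize}
\item[(i)] An error made at each collision cannot be summed over an unbounded time.
\item[(ii)] The known hyperbolicity statements are not uniform in $\var$.
\item[(iii)] The torus creates arithmetic correlations, so that for fixed $N$ the limit $\var\to0$ is not Kac's process.
\end{itemize}

\subsection{Notation}

For a signed measure $\mu$, we write $\|\mu\|$ for the supremum of $\int\psi\,d\mu$ over $1$-Lipschitz functions with $|\psi|\le1$. We set $\hat u=u/|u|$ and $Z=(X,V)$. A \emph{translation} is a vector of $(\R^3)^N$ whose $N$ components are equal. The constants $C,c>0$ never depend on $\var$.

\subsection{Statement of the results}

\begin{theorem}\label{th:main}
Assume {\bf A}, {\bf B}, {\bf C}, and let $f_t$ be the conservative solution of \eqref{B}. Then
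\[
\lim_{N\to\infty}\ \limsup_{\var\to0}\ \sup_{t\ge0}\ \EE\,\|\mu_t-f_t\|=0 .
\]
In particular there are $\delta_N\to0$ and $\var_0(N)>0$ such that, for all $\var\le\var_0(N)$,
\[
\forall\,t\ge0,\qquad \EE\,\|\mu_t-M\|\le C_*e^{-\lambda t}+\delta_N .
\]
\end{theorem}

The approach to equilibrium does not require Assumption {\bf C}, and it includes the positions.

\begin{theorem}\label{th:eq}
Assume {\bf A} and {\bf B}. For each $\delta>0$ there is $T$, depending only on $\delta$ and $h$, such that
\[
\limsup_{N\to\infty}\ \limsup_{\var\to0}\ \sup_{t\ge T}\ \EE\,\|\nu_t-dx\otimes M\|\le\delta .
\]
\end{theorem}

\Remarks

1. The supremum in $t$ is taken before either limit. Thus one system, with $N$ and $\var$ fixed, is described at all times, including those beyond its recurrence time. The supremum cannot be moved inside the expectation, because of Poincar\'e's theorem.

2. The limit is an iterated one, and $\var_0(N)$ is not explicit. We prove nothing about the scaling $N\var^2=\mathrm{const}$ of \cite{La,DHM2}.

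3. If $F_N$ is symmetric, Theorem~\ref{th:main} gives propagation of chaos: the law of $k$ velocities converges weakly to $f_t^{\otimes k}$, uniformly in $t\ge0$.

\subsection{Method of proof}

We never follow the law of the gas from time $0$ to time $t$. We show that its evolution during the last $T$ units of time before $t$ is random, whatever the earlier history.
\smallskip

\noindent I. To each pair of particles we attach a \emph{clock}, the time and place at which they would collide under free motion. A collision resets $2N-3$ clocks. After averaging over the scattering angle, the new clocks obey an upper bound of product form, close to that of independent exponential clocks (Lemma~\ref{lem:ind}).
\smallskip

\noindent II. This average can be performed within the deterministic dynamics. A tiny change of the initial velocities rotates one collision by a small fixed angle, while the entire past moves by a small fraction of a diameter. This change almost preserves the equilibrium measure, uniformly in the length of the past (Lemma~\ref{lem:rot}). The proof needs hyperbolicity that is uniform in $\var$ (Proposition~\ref{prop:hyp}), which we deduce from the case of an empty past.
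\smallskip

\noindent III. Multiplying the bounds of Step I, we dominate the law of the collisions in any window by that of a Kac process. By conservation of energy the constant does not depend on $N$ (Theorem~\ref{th:dom}). Since the constant in Theorem~\ref{th:LM} is the same for all data, one window of fixed length brings the gas close to equilibrium.
\smallskip

Convex fronts and neutral spaces come from \cite{SC}, and the use of generic parameters to study neutral spaces from \cite{SS}. Averaging along unstable directions is the idea behind the standard pairs of \cite{CD}. The use of relaxation to obtain uniformity in time follows the stochastic theory \cite{MM,He}.

\subsection{Plan of the paper}

Section~\ref{sec:clocks} concerns free motion and estimates at equilibrium. Section~\ref{sec:kac} proves the comparison with Kac's process. In both sections $N\ge3$ is fixed, and constants may depend on it. In Section~\ref{sec:trend} we let $N\to\infty$ and prove the two theorems.

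\section{Properties of the clocks}\label{sec:clocks}

\subsection{Rescaling and invariant measures}

We multiply lengths by $L=N\var^2$. The spheres then have diameter $r=\var L$, live in $\T_L=\R^3/L\Z^3$, and move with $dx_i/dt=v_i$. Note that
\[
r^2/L^3=1/N,\qquad \var^3=r/N .
\]
Let $\PP$ be the equilibrium measure. The velocities are independent with law $M$. The positions are independent and uniform, conditioned not to overlap, which is an event of probability $1-O(\var^3)$. This measure is invariant under the flow, which we consider for all $t\in\R$.

Let $\varpi$ be the flux measure on incoming contact states. It is a sum over pairs $i<j$. In the term $(i,j)$, all velocities and all positions except $x_i$ are independent, Gaussian and uniform respectively, and $x_i=x_j+r\omega$ carries the weight $N^{-1}(u\cdot\omega)_-d\omega$. For $G\ge0$ and small $\var$, the flux formula gives
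\begin{equation}\label{flux}
\EE\sum_{t\text{ collision time}}G\big(t,Z(t-)\big)\le2\iint G\,dt\,d\varpi .
\end{equation}
Under $\varpi$, given the incoming velocities, the outgoing direction $\sigma$ of the relative velocity is uniform on $\Sp$, and $\omega=(\sigma-\hat u)/|\sigma-\hat u|$.

\subsection{Clocks and resonances}

Consider a pair with relative position $y\in\T_L$ and relative velocity $u$. A \emph{hit} is a couple $(\tau,\omega)$ with $\tau>0$, $y+\tau u=r\omega$ in $\T_L$, and $u\cdot\omega<0$. The \emph{clock} of the pair is its first hit, or $\infty$ if there is none. Clocks take values in the one-point compactification of $[0,\infty)\times\Sp$, on which we fix a metric. If $y$ is uniform, the mean number of hits in a set $I$ is exactly
\begin{equation}\label{mean}
k_u(I)=\frac1N\int_I(u\cdot\omega)_-\,d\tau\,d\omega .
\end{equation}
A \emph{box} is the product of a bounded open interval with an open spherical cap, possibly all of $\Sp$. A direction $e\in\Sp$ is \emph{$\ell$-resonant} if the segment $[0,\ell]e$ comes within $2r$ of $L\Z^3\setminus\{0\}$.

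\begin{lemma}\label{lem:latt}
{\rm(i)} The $\ell$-resonant directions have measure at most $C\ell$. As $\var\to0$, every weak-$*$ limit point of their indicator is at most $4\pi\ell/N$.

{\rm(ii)} Let $u=|u|e$ with $|u|>0$ fixed, and let $y=r\omega(e)$, where $\omega:\Sp\to\Sp$ is continuous except at one point. As a function of $e$, the number of hits in a box $I$ converges weakly to $k_u(I)$. Moreover the directions for which the trajectory, in a bounded time, passes a nonzero lattice point at a distance between $(1-\beta)r$ and $(1+\beta)r$ have measure at most $C\beta+o(1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:latt}]
A point $z\in L\Z^3\setminus\{0\}$ satisfies $r/|z|\le\var$. Let $D$ be a planar region. The directions for which the ray passes $z$ with impact vector in $rD$ lie within $O(\var)$ of $\hat z$, and fill an area $(1+o(1))r^2|z|^{-2}|D|$. The starting point $r\omega(e)$ only translates this set.

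The sum over $z$ is a Riemann sum of mesh $L$ for the locally integrable function $|z|^{-2}$, with prefactor $r^2/L^3=1/N$. For (i), $D$ is a disc of area $4\pi$, and the sum is empty if $\ell<L/2$. For (ii), we use $|z|=|u|\tau+O(r)$ and the fact that the area element of the impact vector is $(e\cdot\omega')_-d\omega'$, where $\omega'$ is the contact vector of the hit. For the last claim, $D$ is an annulus.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $Z$ have law $\PP$, or be the outgoing state under $\varpi$, and let $\delta>0$. Consider modifications of the positions and velocities by at most $\beta r$, keeping the colliding pair (if any) in contact. The measure of the set of $Z$ for which such a modification can move a clock by more than $\delta$ tends to $0$ as $\var\to0$ and then $\beta\to0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
We may restrict to a bounded time horizon, and to relative speeds in a compact subset of $(0,\infty)$. Each relative trajectory then moves by $O(\beta r)$. Its clock moves by $O(\sqrt\beta+r)$, unless the trajectory starts within $2r$ of a lattice point, or passes one at a distance between $(1-\sqrt\beta)r$ and $(1+\sqrt\beta)r$. For the colliding pair, the lattice point from which it departs is to be disregarded.

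For a pair with uniform relative position, these events have probability $O(\var^3+\sqrt\beta)$. For the colliding pair we use Lemma~\ref{lem:latt}(ii).
\end{proof}

\subsection{Singular states}

For $0<\kappa<1$, call a pair \emph{$\kappa$-close} if its distance is at most $(1+\kappa)r$. Let $\mathcal S_\kappa$ be the set of states in which either two different pairs are $\kappa$-close, or some $\kappa$-close pair has a radial relative velocity of modulus at most $\kappa$.

\begin{lemma}\label{lem:sing}
On $\{|V|\le b\}$, each of the following events has $\PP$-probability at most $C_b\kappa$: the trajectory meets $\mathcal S_\kappa$ during $[0,1]$; some collision time in $[0,1]$ is within $\kappa$ of another one.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sing}]
A trajectory which meets $\mathcal S_\kappa$ stays in $\mathcal S_{3\kappa}$ for a time $c_b\kappa r$. Indeed, during that time distances vary by at most $\kappa r$. The modulus of the radial velocity of a close pair varies by at most $\kappa$, unless a different pair collides, in which case two pairs are $3\kappa$-close throughout. Since $\PP(\mathcal S_{3\kappa})\le C\kappa^2\var^3\le C\kappa^2r$, invariance and Fubini's theorem give the first bound.

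For the second, by \eqref{flux} it suffices to bound the $\varpi$-measure of outgoing states with a clock less than $\kappa$. For the colliding pair, the outgoing direction must be $2b\kappa$-resonant, and Lemma~\ref{lem:latt}(i) applies. For the other pairs we use \eqref{mean}.
\end{proof}

\subsection{Independence of the new clocks}

\begin{definition}
A \emph{test} on the clock of a pair with relative velocity $u$ is one of the following conditions.
\begin{itemize}
\item A \emph{survival test} $\{\tau>\bar\tau\}$. Its \emph{weight} is $\exp(-m+5m^2)$, where $m=\pi|u|\bar\tau/N$. For $\bar\tau=0$ we impose no condition.
\item A \emph{hit test} $\{(\tau,\omega)\in I\}$, where $I$ is a box. Its weight is $k_u(I)$.
\end{itemize}
\end{definition}

In the next lemma, two particles leave a collision with scattering direction $\sigma$, and a third particle is random.

\begin{lemma}\label{lem:ind}
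Fix $v_0\in\R^3$, $\rho>0$ and two tests. Let $x^\pm:\Sp\to\T_L$ and $w:\Sp\to[0,1]$ be measurable functions, which may depend on $\var$ arbitrarily. Let $(x,v)$ be uniform in $x$ and Gaussian in $v$. Denote by $\Psi^\pm$ and $W^\pm$ the indicators and the weights of the two tests, applied to the relative states $(x^\pm(\sigma)-x,\ v_0\pm\rho\sigma-v)$. Then, as $\var\to0$,
\[
\Big(\int w\,\Psi^+\Psi^-\,d\sigma-\int w\,W^+W^-\,d\sigma\Big)_+\longrightarrow0\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ind}]
Let $P^\pm(\sigma,v)$ be the mean of $\Psi^\pm$ in $x$. We first replace $\Psi^+\Psi^-$ by $P^+P^-$, and then bound this product.
\smallskip

\emph{Step 1: the relevant frequencies.} Fix a relative velocity $u$ in a compact subset of $\R^3\setminus\{0\}$. Translate $x$ by $O(\beta)$ along $u$, or by $O(\beta r)$ in any direction. By \eqref{mean} and the proof of Lemma~\ref{lem:stab}, the indicator of a test changes only on a set of $x$ whose probability tends to $0$ as $\var\to0$ and then $\beta\to0$.

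Average the indicator over the translations $\beta(\xi\hat u+r\xi')$, where $\xi\in\R$ and $\xi'\in\R^3$ have densities whose Fourier transforms are supported in the unit ball. This preserves the mean and the range $[0,1]$, and has a small cost in $L^1$. The result is a trigonometric polynomial with frequencies $n/L$, where $n$ belongs to
\[
\Lambda(\hat u)=\{n\in\Z^3:\ |n|\le(\beta\var)^{-1},\ |n\cdot\hat u|\le L/\beta\}.
\]
We fix $\beta$ and replace $\Psi^\pm$ by these polynomials. The mean of $\#\Lambda(e)$ over $e\in\Sp$ is at most $1+\sum_{0<|n|\le1/(\beta\var)}CL/(\beta|n|)$. This is bounded, because $L/\var^2=N$.
\smallskip

\emph{Step 2: there are no relations between frequencies.} Take $\sigma,\sigma'$ uniform and independent, and set
\[
u_{1},u_2=v_0\pm\rho\sigma-v,\qquad u_{3},u_4=v_0\pm\rho\sigma'-v,\qquad e_l=\hat u_l .
\]
We claim that, with probability tending to $1$, the relation $n_1+\dots+n_4=0$ with $n_l\in\Lambda(e_l)$ has only the zero solution. By symmetry it is enough to exclude $n_4\neq0$. Such an $n_4$ satisfies $|\hat n_4\cdot e_4|\le L/\beta\to0$. It lies in a set which is determined by $(e_1,e_2,e_3)$ and whose cardinality is tight. By compactness of the set of great circles, it therefore suffices to show that the conditional law of $e_4$ given $(e_1,e_2,e_3)$ charges no great circle.

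The law of $(e_1,e_2)$ is absolutely continuous, and $u_3$ is uniform on the sphere with diameter $[u_1,u_2]$. So the law of $(e_1,e_2,e_3)$ is absolutely continuous, and the analytic map $(\sigma,\sigma',v)\mapsto(e_1,e_2,e_3)$ is a submersion almost everywhere. Its fibers are curves. Write $u_l=a_le_l$ for $l\le3$. On a fiber we have
\[
(a_3e_3-a_1e_1)\cdot(a_3e_3-a_2e_2)=0,\qquad u_4=a_1e_1+a_2e_2-a_3e_3,
\]
and the scale of $(a_1,a_2,a_3)$ is fixed by $|u_1-u_2|=2\rho$. The first equation defines a conic with determinant
\[
\tfrac14(e_1\cdot e_2)\big[(e_1\cdot e_3)(e_2\cdot e_3)-e_1\cdot e_2\big].
\]
Almost surely this is nonzero and $e_1,e_2,e_3$ form a basis. The equation $n\cdot u_4=0$ with $n\ne0$ then holds at no more than two points of the fiber. This proves the claim.

When there is no relation, the mean in $x$ of any product of some of the four polynomials is the product of their means. Expanding the square, we obtain
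\[
\EE\Big(\int w\,(\Psi^+\Psi^--P^+P^-)\,d\sigma\Big)^2\to0 .
\]
Letting $\beta\to0$, we get the same conclusion for the original indicators.
\smallskip

\emph{Step 3: resonances.} For a hit test, $P^\pm\le W^\pm$ by \eqref{mean}. For a survival test, let $g$ be the indicator that $\hat u$ is $|u|\bar\tau$-resonant, and let $\bar m=\min(m,1)$. If $g=0$ there is at most one hit before $\bar\tau$, and the probability of survival is $1-m$. In all cases it is at most $1-\bar m+\bar mg$. For two survival tests this gives
\begin{equation}\label{affine}
P^+P^-\le(1-\bar m^+)(1-\bar m^-)+\bar m^+g^++\bar m^-g^- .
\end{equation}
If we replace $g^\pm$ by $4\bar m^\pm$, the right-hand side is at most $W^+W^-$. The case of one survival test and one hit test is similar.

We must justify this replacement. Cut the set of $(\sigma,v)$ into small cells, and on each cell enlarge the length $|u|\bar\tau$ to its maximum. By Lemma~\ref{lem:latt}(i) and a subsequence argument, it is enough to prove the following. If $H_\var\rightharpoonup0$ weakly-$*$ in $L^\infty(\Sp)$, and $a(\sigma,v)$ is bounded with compact support, then
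\begin{equation}\label{radon}
\int w(\sigma)\,a(\sigma,v)\,H_\var(e_1)\,d\sigma\to0\quad\text{in }L^2(dv).
\end{equation}

Let $\gamma$ be an arc of a great circle, and let $H_{\var,l}$ be the component of $H_\var$ in the spherical harmonics of degree $l$. The squared norm in $L^2(SO(3))$ of $R\mapsto\int_\gamma H_\var(Re)\,de$ is a constant times
\[
\sum_l\|H_{\var,l}\|_2^2\int_\gamma\int_\gamma P_l(e\cdot e')\,de\,de',
\]
where $P_l$ is the Legendre polynomial. The double integral tends to $0$ as $l\to\infty$, and each $\|H_{\var,l}\|_2$ tends to $0$ with $\var$. So the sum tends to $0$. Along a subsequence, $H_\var$ therefore tends weakly to $0$ on almost every great circle.

The squared norm in \eqref{radon} is at most
\[
\iint\Big|\int a(\sigma,v)\,a(\sigma',v)\,H_\var(e_1)\,H_\var(e_3)\,dv\Big|\,d\sigma\,d\sigma' .
\]
The directions $e_1,e_3$ lie on the same meridian for the axis $\sigma-\sigma'$. We use the longitude of this meridian and the two latitudes as coordinates for $v$. The inner integral then pairs $H_\var\otimes H_\var$, on each meridian, with a fixed $L^1$ function of the two latitudes. It tends to $0$ for almost every $(\sigma,\sigma')$, and dominated convergence gives \eqref{radon}.
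\end{proof}

\section{Comparison with Kac's process}\label{sec:kac}

\subsection{The limit process}

Fix $T>0$, a sequence $\var\to0$, and \emph{arbitrary} times $s=s_\var\ge0$. We think of $-s$ as the time at which the gas was prepared, and of $[0,T]$ as the window in which it is observed. We work under $\PP$ and set
\[
\zeta=\big(X(-s)/L,\ V(-s)\big)\in(\T^3\times\R^3)^N .
\]
Let $t_0=0$, and let $t_1<t_2<\dots$ be the positive collision times, with pairs $p_n$ and contact vectors $\omega_n$. Let $V_n$ be the velocities just after $t_n$. Let $y_n=(X(t_n)+(T-t_n)V_n)/L\in(\T^3)^N$ be the positions at time $T$ predicted by free motion. Finally let $Y_n$ consist of $t_n,p_n,\omega_n,V_n,y_n$ and all the clocks just after $t_n$; for $n=0$ we omit $p_n,\omega_n$.

Regarding $t_n$ as an element of $[0,\infty]$, we pass to a subsequence along which $(\zeta,Y_0,Y_1,\dots)$ converges in law. We denote the limit by $\bar\PP$. The law of $(Y_n)$ does not depend on $s$; only its correlation with $\zeta$ does.

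By \eqref{flux}, $\bar\PP$-almost surely there are finitely many collisions in each bounded interval, and none at a given time. The following rules pass to the limit. The next collision is given by an earliest clock, and the velocities change according to \eqref{coll}. The clocks of pairs disjoint from $p_n$ keep running. We call the other $2N-3$ clocks \emph{new} at time $t_n$.

The \emph{history} on $[0,T]$ consists of $V_0$ and the triples $(t_n,p_n,\omega_n)$ with $0<t_n<T$. A particle is \emph{old} until its first collision after time $0$. A particle which is not old at time $T$ is of \emph{type} $1$ or $2$, according to whether it had the smaller or the larger label in its last collision.

In \emph{Kac's process}, each pair collides with contact vector $\omega$ at rate $N^{-1}(u\cdot\omega)_-d\omega$. In \emph{Kac's process with initial clocks}, two old particles collide only as prescribed by their initial clock, and all other pairs collide at the above rate.

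\begin{theorem}\label{th:dom}
Let $\mathcal E=|V_0|^2/N$ and $\Gamma=\exp(5\pi^2\mathcal ET^2+2\pi\sqrt{\mathcal E}\,T)$. The following bounds hold under $\bar\PP$.

{\rm(i)} If $s=0$, the conditional law of the history given $\zeta$ is at most $\Gamma$ times that of Kac's process started from $V_0$.

{\rm(ii)} For any sequence $s$, the conditional law of the history given $(\zeta,Y_0)$ is at most $\Gamma$ times that of Kac's process with the initial velocities and clocks of $Y_0$.

{\rm(iii)} The bound {\rm(ii)} also holds for the joint law of the history and of the positions in $\T^3$, at time $T$, of the particles of type $1$. In the comparison process these positions are independent and uniform. The same is true for type $2$.
\end{theorem}

The theorem follows from a statement about one collision. Let $\mathcal F_n$ be generated by $\zeta,Y_0,\dots,Y_{n-1},t_n,p_n,\omega_n,V_n$.

\begin{proposition}\label{prop:step}
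The following bounds hold under $\bar\PP$.

{\rm(i)} If $s=0$, the conditional probability given $\zeta$ that the initial clocks pass given tests is at most the product of the weights.

{\rm(ii)} Let $n\ge1$ and let $s$ be arbitrary. On $\{t_n<\infty\}$, the conditional probability given $\mathcal F_n$ that the new clocks pass given tests is at most the product of the weights. Here the pair $p_n$ receives either a hit test or no test. If it receives no test and $t_n\ne T$, one may add the condition that $y_{n,i}$ lies in an open cube $Q$, for one particle $i\in p_n$, with weight $|Q|$.
\end{proposition}

Tests are open conditions, and their weights are continuous. So these bounds, once proved for rational parameters, hold almost surely for all tests simultaneously.

We shall prove Proposition~\ref{prop:step} and Theorem~\ref{th:dom} for $s=0$ without further input. For general $s$ we use Proposition~\ref{prop:hyp} below. The proof of the latter, in Subsection~\ref{sub:hyp}, uses only the case $s=0$.

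\subsection{Jacobi fields}

Let $J(t)\in(\R^3)^N$ be the derivative of $X(t)$ along a family of nonsingular trajectories, and $J'$ that of $V(t)$. Between collisions $J$ is affine with slope $J'$. At a collision of $(i,j)$, let $O$ be the orthogonal reflection $V\mapsto V'$ given by \eqref{coll}. Differentiation gives the standard formulas \cite{SC}
\begin{equation}\label{jac}
J^+=OJ^-,\qquad J'^+=O(J'^-+KJ^-),
\end{equation}
where $K$ is the symmetric matrix defined by
\begin{equation}\label{K}
\langle KJ,J\rangle=\frac{|u\cdot\omega|}{r}\,\Big|J_i-J_j-\frac{\omega\cdot(J_i-J_j)}{\omega\cdot u}\,u\Big|^2 .
\end{equation}
These equations depend only on $r$ and on the history. They show that $\langle J,J'\rangle$ is nondecreasing. If it is nonnegative initially, $|J|$ is nondecreasing too. We call $J$ \emph{transverse} if $J$ and $J'$ are orthogonal to $V$ and to the translations. This property is preserved in time.

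Histories on $[0,T_1]$ with distinct collision times and no grazing collision form a disjoint union of manifolds. Such a history is \emph{$\theta$-expanding} if, for all $r\le1$, each transverse field with $\langle J,J'\rangle(0)\ge0$ satisfies $|J(T_1)|\ge\theta|J(0)|$.

\begin{proposition}\label{prop:hyp}
For each $\delta>0$ there are $T_1>0$, $\theta>1$ and a compact set $\mathcal K$ of histories on $[0,T_1]$ with the following properties. Some neighborhood of $\mathcal K$ consists of $\theta$-expanding histories. For small $\var$ in our subsequence, the history belongs to $\mathcal K$ with $\PP$-probability at least $1-\delta$.
\end{proposition}

\subsection{Rotation of one collision}

Fix $n\ge1$, a horizon $S$, a bound $b$, and $\delta,\kappa\in(0,1)$. Put $\kappa(t)=\kappa/(1+|t|)^2$. Let $\mathcal A=\{t_n\le S,\ |V|\le b\}$, which we view as a set of states at time $-s$. Let $\mathcal G\subset\mathcal A$ be defined by the following conditions.
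\begin{itemize}
\item[(a)] $Z(t)\notin\mathcal S_{\kappa(t)}$ for all $t\in[-s,S]$.
\item[(b)] Each collision time $t\in[-s,S]$ is at distance at least $\kappa(t)$ from the other collision times and from $-s$, $0$, $S$.
\item[(c)] For each $k\ge1$ with $kT_1\le s$, at least half of the $k$ blocks $[-lT_1,-(l-1)T_1]$, $1\le l\le k$, have their history in $\mathcal K$.
\end{itemize}
Condition (c) is absent when $s=0$. We apply Lemma~\ref{lem:sing} on each unit interval, together with \eqref{flux}. For (c) we apply the maximal ergodic inequality to the time $-T_1$ map. Since $\kappa(t)$ is integrable, we find
\begin{equation}\label{good}
\PP(\mathcal A\setminus\mathcal G)\le C_{b,S}\,\kappa+2\delta,\qquad\text{uniformly in }s .
\end{equation}

For $R\in SO(3)$ and a configuration $q$ in which $(i,j)$ are in contact, let $Rq$ be the configuration obtained by replacing $\omega$ by $R\omega$, keeping $x_i+x_j$ and the other positions fixed.

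\begin{lemma}\label{lem:rot}
Let $\eta$ and $\var$ be small enough, and let $|R-\mathrm{Id}|\le\eta$. There is an injective map $\Phi_R:\mathcal G\to\mathcal A$, with Jacobian $1+O(\eta)$ for $\PP$, such that the following hold.
\begin{itemize}
\item[(i)] The new trajectory has the same colliding pairs up to $t_n$.
\item[(ii)] The quantities $\zeta$, $Z(0)$, $t_1,\dots,t_n$, the states just after $t_1,\dots,t_{n-1}$, the vectors $\omega_1,\dots,\omega_{n-1}$, and $V(t_n-)$ move by $O(\eta r)$.
\item[(iii)] The new configuration at the $n$-th collision is $RX(t_n)$, up to a translation of size $O(\eta r)$.
\end{itemize}
All constants and thresholds are independent of $s$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rot}]
We keep $X(-s)$, the total momentum and $|V|$ fixed. Conditionally on these, $V(-s)$ is uniform on a sphere of dimension $3N-4$. We lift positions to $\R^3$ and compute in the frame with zero total momentum; returning to the original frame produces the translation in (iii).

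Let $\Theta$ map $V(-s)$ to $q=X(t_n)$. Its target is a contact hypersurface with fixed center of mass, which also has dimension $3N-4$. Tangent vectors to the sphere correspond to transverse fields with $J(-s)=0$. For these, $|J|$ is nondecreasing and does not vanish after $-s$. The variation of $q$ is the projection of $J(t_n)$ along $V$ onto the tangent space of the hypersurface. Thus $\Theta$ is a local diffeomorphism at each nonsingular trajectory.

We define $\Phi_R$ by lifting through $\Theta$ the path $\alpha\mapsto\exp(\alpha\log R)\,q$, $0\le\alpha\le1$. Below, a dot is a derivative in $\alpha$. The index $a$ runs over all collisions in $(-s,t_n]$, with times $t_a$ and configurations $q_a$. The constant $c>0$ may decrease from line to line.
\smallskip

\emph{Step 1: size of the perturbation.} Suppose the lift exists up to some $\alpha$, with the same collisions. Suppose also that the gaps between collisions and the normal velocities $|u\cdot\omega|$ are at least half their lower bounds in (a) and (b), and that the blocks counted in (c) are still $\theta$-expanding.

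At $t_n$ we have $\dot q=J+V\dot t_n$ with $J\perp V$ and $|\dot q|\le C\eta r$. Hence $|J(t_n)|+|\dot t_n|\le C\eta r$. Monotonicity of $|J|$ and (c) give
\begin{equation}\label{decay}
|J(t)|\le C\eta r\,e^{-c|t|},\qquad -s\le t\le t_n .
\end{equation}
On a collision-free interval $[t,t']$ we have $(t'-t)|J'|\le|J(t')|$, because $\langle J,J'\rangle\ge0$. We use this on intervals of length $\kappa(t_a)/2$ on each side of $t_a$. Next, $\dot t_a=-\omega\cdot(J_i-J_j)/(\omega\cdot u)$ and $\dot q_a=J+V\dot t_a$. Finally $\omega_a$ is the direction of the jump of the relative velocity, and this jump has length $2|u\cdot\omega|\ge\kappa(t_a)$. Powers of $\kappa(t_a)^{-1}$ are absorbed by the exponential. For every collision before the last one we obtain
\begin{equation}\label{small}
|\dot t_a|+|\dot q_a|+|\dot V(t_a\pm)|+|\dot\omega_a|\le C\eta r\,e^{-c|t_a|}.
\end{equation}
At the last collision, $|\dot V(t_n-)|\le C\eta r$ and $|\dot\omega_n|\le C\eta$. It is essential that the earlier contact vectors move by $O(\eta r)$, and not by $O(\eta)$.
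\smallskip

\emph{Step 2: continuation.} We integrate these bounds in $\alpha$. For small $\eta$ and $\var$, the hypotheses of Step 1 hold with room to spare. Moreover each state of the perturbed trajectory lies within $C\eta re^{-c|t|}$, in position and velocity, of a state on the corresponding segment of the original one, at a time near $t$.

The lift could therefore stop only if a segment became tangent to a contact hypersurface, or if two pairs came into contact simultaneously. In either case the original state would belong to $\mathcal S_{\kappa(t)}$, since $C\eta e^{-c|t|}\ll\kappa(t)$. This contradicts (a). So the lift reaches $\alpha=1$, and (i)--(iii) hold. By (b) the image lies in $\mathcal A$. The map is injective, since the starting point is recovered by lifting the reversed path.
\smallskip

\emph{Step 3: the Jacobian.} The map $q\mapsto Rq$ preserves surface measure. So it suffices to show that the logarithm of the Jacobian of $\Theta$ varies by $O(\eta)$ along the lift.

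Let $D(t)=\partial X(t)/\partial V(-s)$ be the full $3N\times3N$ matrix. It preserves transversality, and it multiplies lengths by $t+s$ in the directions of $V$ and of the translations. The Jacobian of $\Theta$ is thus
\[
\frac{|\det D(t_n-)|}{(t_n+s)^4}\cdot\frac{\sqrt2\,|V|}{|u\cdot\omega_n|}.
\]
Only the determinant needs attention. The matrix $B=D'D^{-1}$ is symmetric and positive. Let $\tau_a$ be the time from collision $a$ to the next one, and $\tau_*$ the time from $-s$ to the first collision, just before which $B=\mathrm{Id}/\tau_*$. By \eqref{jac},
\[
B_a^+=O_a(B_a^-+K_a)O_a,\qquad B_{a+1}^-=B_a^+(\mathrm{Id}+\tau_aB_a^+)^{-1}\le\mathrm{Id}/\tau_a,
\]
and
\[
|\det D(t_n-)|=\tau_*^{3N}\prod_{t_a<t_n}\det(\mathrm{Id}+\tau_aB_a^+).
\]
By \eqref{K}, the entries of $rK_a$ are rational functions of $(u,\omega)$ whose only denominator is $u\cdot\omega$. The factor $r$ in \eqref{small} compensates the factor $1/r$ in $K_a$, and therefore
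\[
\|\dot B_a^+\|\le\|\dot B_a^-\|+C\eta e^{-c|t_a|}.
\]
On the other hand,
\[
\dot B_{a+1}^-=(\mathrm{Id}+\tau_aB_a^+)^{-1}\dot B_a^+(\mathrm{Id}+\tau_aB_a^+)^{-1}-\dot\tau_a(B_{a+1}^-)^2,
\]
so that $\|\dot B_{a+1}^-\|\le\|\dot B_a^+\|+C\eta e^{-c|t_{a+1}|}$. By (b), there are at most $C/\kappa(t)$ collisions in a unit interval around $t$. Summing from the first collision, we get $\|\dot B_a^+\|\le C\eta e^{-c|t_a|}$. Finally
\[
\Big|\frac{d}{d\alpha}\log\det(\mathrm{Id}+\tau_aB_a^+)\Big|\le3N\Big(\tau_a\|\dot B_a^+\|+\frac{|\dot\tau_a|}{\tau_a}\Big),
\]
and $\tau_a\le|t_a|+S+1$. The sum over $a$, together with $3N|\dot\tau_*|/\tau_*$, is $O(\eta)$ uniformly in $s$.
\end{proof}

\subsection{Proof of the comparison}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
(i) We may drop the conditioning on non-overlap. Multiply the product of the indicators by a continuous, compactly supported function $G(\zeta)\ge0$. We replace the indicators by their weights, one pair $(k,l)$ at a time, absorbing each weight into $G$. At each stage we may assume that $G$ is a product of nonnegative one-particle functions, by uniform approximation.

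For the pair $(k,l)$, condition on $x_k$, on $\rho=|v_k|$, and on all particles other than $k,l$. We apply Lemma~\ref{lem:ind} with $v_0=0$, $\sigma=\hat v_k$, the random particle $l$, and a trivial second test. The remaining factors which involve $v_k$ do not involve particle $l$, and they form the function $w$. The other factors are bounded and independent of $\sigma$. Since tests are open, the resulting inequality passes to the limit law.
\smallskip

(ii) Let $G$ be a uniformly continuous function, with values in $[0,1]$, of the variables generating $\mathcal F_n$. We assume that it vanishes unless $t_n<S$ and $|V_n|\le b$. If the condition on $y_{n,i}$ is imposed, we also assume that it vanishes for $t_n$ near $T$. Let $\Psi$ be the indicator of all the conditions, and $W$ the product of their weights. Let $\tilde\Psi$ be continuous with $0\le\tilde\Psi\le\Psi$. It suffices to show that
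\begin{equation}\label{goal}
\lim_{\var\to0}\EE[G\tilde\Psi]\le\lim_{\var\to0}\EE[GW].
\end{equation}

Put $\chi=\PP(\mathcal A\setminus\mathcal G)$. Lemma~\ref{lem:rot} gives $\PP(\mathcal A\setminus\Phi_R\mathcal G)\le\chi+C\eta$, and so
\[
\EE[G\tilde\Psi]\le\EE\big[\mathbf 1_{\mathcal G}\,(G\tilde\Psi)\circ\Phi_R\big]+\chi+C\eta .
\]
Let $Z^R$ be the outgoing state produced by the incoming state $(RX(t_n),V(t_n-))$. On $\mathcal G$, the law of this incoming state is at most $C\varpi$, by \eqref{flux} and (a). The same is true of the incoming states at $t_1,\dots,t_{n-1}$. So Lemmas~\ref{lem:stab} and~\ref{lem:rot} allow us to replace $G\circ\Phi_R$ by $G$, and $\tilde\Psi\circ\Phi_R$ by $\tilde\Psi(Z^R)$. The error tends to $0$ as $\var\to0$ and then $\eta\to0$, uniformly in $R$. Here we also use that $\omega_n,V_n$ move by $O(\eta)$, and that an error $O(r)$ in the state changes the predicted positions by $O(\var)$.

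We now average over $|R-\mathrm{Id}|\le\eta$ for the Haar measure, writing $\langle\cdot\rangle$ for this average. We claim that, on $\mathcal G$,
\begin{equation}\label{avg}
\langle\Psi(Z^R)\rangle\le\langle W(Z^R)\rangle+o(1)\quad\text{in probability, as }\var\to0 .
\end{equation}
By \eqref{flux} it is enough to prove this for $dt\,d\varpi$, restricted to $0<t<S$ and $|u\cdot\omega|\ge\kappa(S)$. Fix the time and the incoming data of the colliding pair. The outgoing direction $\sigma$ has a bounded density under $\langle\cdot\rangle$, and the other $N-2$ particles are independent, uniform and Gaussian.

We apply Lemma~\ref{lem:ind} to each of these particles in turn, with all other factors included in $w$. This replaces the $2N-4$ corresponding indicators by their weights. At most one indicator remains. If it is a hit test for $p_n$, we use Lemma~\ref{lem:latt}(ii). If it is the condition on $y_{n,i}$, we note that
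\[
y_{n,i}=\mathrm{const}\pm(T-t_n)|u|\sigma/(2L)+O(\var).
\]
This point equidistributes in $\T^3$, by the Riemann--Lebesgue lemma. This proves \eqref{avg}.

Finally $W(Z^R)=W+O(\eta)$. We let $\var\to0$, then $\eta\to0$, and then $\kappa,\delta\to0$ using \eqref{good}. This gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dom}]
We begin with (ii). By Proposition~\ref{prop:step}(i), the finite initial clocks are almost surely distinct, so the comparison process is well defined. Fix a sequence of colliding pairs. For a collision between two old particles, $(t_a,\omega_a)$ is determined by $Y_0$. Call the other collisions \emph{free}.

A \emph{flight} is a maximal interval in $[0,T]$ during which a given particle has no collision. Consider two flights which coexist and do not both begin at time $0$. To this couple we assign
\[
m=\pi|u|\,\bar\tau/N,
\]
where $u$ is their relative velocity and $\bar\tau$ their common duration. With respect to the variables $(t_a,\omega_a)$ of the free collisions, the comparison process has the density
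\begin{equation}\label{kacd}
\prod_{a\text{ free}}\frac{(u_a\cdot\omega_a)_-}{N}\ \exp\Big(-\sum_{\text{couples}}m\Big).
\end{equation}

Now require each free $(t_a,\omega_a)$ to lie in a small box. This imposes a test on the clock of each couple, at the time when the later of the two flights begins. If the two flights end by colliding with each other, it is a hit test. Otherwise it is a survival test, for a duration slightly less than $\bar\tau$. We discard the survival tests of couples which begin at the same collision.

We apply Proposition~\ref{prop:step}(ii) at the successive collisions, starting with the last, and then shrink the boxes. The law under $\bar\PP$ has a locally bounded upper density, and hence is absolutely continuous. Its density is at most \eqref{kacd} times
\[
\exp\Big(5\sum_{\text{couples}}m^2+\sum_{\text{common end}}m+\sum_{\text{common start}}m\Big),
\]
where the last two sums run over the couples which end, or begin, at the same collision.

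At each time, the couples in either of these two sums form a matching of particles. Each of the two sums is thus at most $\pi N^{-1}\int_0^T\sum_i|v_i|\,dt\le\pi\sqrt{\mathcal E}\,T$. Moreover, by conservation of energy,
\[
\sum_{\text{couples}}m^2\le\frac{\pi^2T}{N^2}\int_0^T\sum_{i<j}|v_i-v_j|^2\,dt\le\pi^2\mathcal ET^2 .
\]
This proves (ii).

For (iii), we add a condition on $y_{a,i}$ at the last collision $a$ of each particle $i$ of the chosen type. At most one such condition occurs at each collision. The pair $p_a$ then has no hit test, since $i$ does not collide again. For (i), all collisions are free, and we use Proposition~\ref{prop:step}(i) for the couples which begin at time $0$.
\end{proof}

\subsection{Uniform hyperbolicity}\label{sub:hyp}

A \emph{neutral field} along a history is a function $J$ which is constant between collisions, and which satisfies $(J_i-J_j)\times u=0$ and $J^+=OJ^-$ at each collision. The field $V$ and the translations are neutral. A history is \emph{sufficient} if they span all the neutral fields. This is an open condition. The \emph{word} of a history is its sequence of colliding pairs.

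\begin{lemma}\label{lem:word}
Take a closed walk which traverses all edges of a spanning tree of $\{1,\dots,N\}$, and repeat it $3N+1$ times. Suppose a word contains the resulting sequence of edges as a subsequence. Then, for almost every $(V_0,\omega_1,\omega_2,\dots)$, the histories with this word are sufficient.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:word}]
We allow all $\omega_a\in\Sp$. The neutral fields form the kernel of a matrix which depends analytically on the parameters. So their dimension is minimal almost everywhere, and it suffices to find one choice of parameters for which it equals $4$.

For the letters outside the subsequence, choose $\omega_a\perp u$. As long as $u\ne0$, such a collision changes neither $V$ nor any neutral field, and can only add constraints. We may therefore delete these letters. In the remaining word, consecutive pairs share a particle. We choose its parameters generically, one after another; in particular all velocities are distinct.

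Let $\mathcal N_a$ be the space of values, after collision $a$, of the fields which are neutral for the first $a$ collisions. Its dimension is nonincreasing in $a$. If $p_a=(i,j)$, then
\[
\mathcal N_a=\R V_a\oplus\mathcal N_a^0,\qquad \mathcal N_a^0=\{J\in\mathcal N_{a-1}:J_i=J_j\},
\]
and $\mathcal N_a^0$ does not depend on $\omega_a$. Let the next pair be $(i,k)$. If $J_i=J_k$ on $\mathcal N_a^0$, then $\mathcal N_{a+1}^0=\mathcal N_a^0$. Otherwise $k\neq j$, and some $J\in\mathcal N_a^0$ has $J_i\ne J_k$. As $\omega_a$ varies, $v_i'$ describes a sphere. So for almost every $\omega_a$ the vector $v_i'-v_k$ is not parallel to $J_i-J_k$, and the dimension drops.

There are at most $3N$ drops, so one copy of the walk contains none. There the elements of $\mathcal N_a^0$ have equal components along each edge of the tree, and they are translations.
\end{proof}

\begin{lemma}\label{lem:conn}
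$\bar\PP$-almost surely, the pairs which collide infinitely often form a connected graph on $\{1,\dots,N\}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:conn}]
We take $s=0$. For uniform position and direction, the probability that the free path of a pair exceeds $\ell$ is at most $C/\ell$, uniformly in $\var$, by Bourgain, Golse and Wennberg \cite{BGW}. Hence $t_1<\infty$ almost surely.

Call a collision \emph{$\beta$-good} if, just after it, all relative speeds lie in $(\beta,1/\beta)$ and all clocks which are not new exceed $\beta$. By Proposition~\ref{prop:step}(i), the first collision is almost surely $\beta$-good for some $\beta$. So the probability of a $\beta$-good collision in $[0,1/\beta]$ tends to $1$ as $\beta\to0$. The limit process is stationary, so the probability is the same for every translate of this interval. By Fatou's lemma, almost surely there is a $\beta$ for which infinitely many collisions are $\beta$-good.

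Fix a partition of the particles into two nonempty groups. Consider a $\beta$-good collision inside one group. One of the new clocks belongs to a pair which joins the two groups. By Proposition~\ref{prop:step}(ii), the conditional probability that it rings by a small time $\bar\tau<\beta$ is at least $1-e^{-m+5m^2}\ge c\bar\tau$. The conditional probability that two new clocks do so is at most $C\bar\tau^2$. Thus the next collision joins the two groups with conditional probability at least $c(\beta)>0$. L\'evy's conditional Borel--Cantelli lemma shows that infinitely many collisions join them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
By Theorem~\ref{th:dom}(i), the law of $(V_0,\omega_1,\dots,\omega_n)$ under $\bar\PP$ is absolutely continuous for each word. By Lemmas~\ref{lem:word} and~\ref{lem:conn}, the history on $[0,T_1]$ is thus sufficient with probability tending to $1$ as $T_1\to\infty$. Choose $T_1$ and a compact set $\mathcal K$ of sufficient histories whose interior has $\bar\PP$-probability greater than $1-\delta$. Then $\mathcal K$ has $\PP$-probability at least $1-\delta$ for small $\var$. Let $\mathcal K'$ be a compact neighborhood of $\mathcal K$ made of sufficient histories.

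Suppose no $\theta>1$ works on $\mathcal K'$. Then there is a convergent sequence of histories in $\mathcal K'$, with parameters $r\le1$, and there are transverse fields along them with
\[
|J(0)|=1,\qquad\langle J,J'\rangle(0)\ge0,\qquad|J(T_1)|\to1 .
\]
The function $\langle J,J'\rangle$ is nonnegative and nondecreasing, and its integral over $[0,T_1]$ tends to $0$. So it tends to $0$ at each $t<T_1$. Its slope is $|J'|^2$ and its jumps are given by \eqref{K}. Hence $J'\to0$ on each interval between collisions, and $(J_i-J_j)\times u\to0$ at each collision. A subsequence of the fields converges to a nonzero neutral field orthogonal to $V$ and to the translations. This contradicts sufficiency.
\end{proof}

Proposition~\ref{prop:step} and Theorem~\ref{th:dom} are now proved for every sequence $s$.

\section{Trend to equilibrium}\label{sec:trend}

From now on, constants do not depend on $N$.

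\subsection{Estimates on Kac's process}

We consider Kac's process with an arbitrary initial set of old particles, and arbitrary distinct clocks for their pairs. The usual Kac process is the case with no old particle. Write $m_k=\int|v|^kd\mu_t$. The first lemma is a Povzner estimate.

\begin{lemma}\label{lem:mom}
Assume $|V|^2\le4N$, and that at most $N/2$ particles are old. For $0<t'<t''$ there are $C_1,C_2$, depending only on $t',t''$, such that $\sup_{[t',t'']}m_4\le C_1$ with probability at least $1-C_2/N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
For an integer $k\ge2$, let $\tilde m_{2k}=N^{-1}\sum_ia_i|v_i|^{2k}$, with $a_i=2^{k-1}$ if $i$ is old and $a_i=1$ otherwise. A collision between two old particles does not increase $\tilde m_{2k}$.

In any other collision, $|v'|^2$ is uniform on an interval contained in $[0,|v|^2+|v_*|^2]$ and with the same center. By convexity, the mean change of $N\tilde m_{2k}$ is at most
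\begin{multline*}
\frac{2}{k+1}(|v|^2+|v_*|^2)^k-|v|^{2k}-|v_*|^{2k}\\
\le-\tfrac13\big(|v|^{2k}+|v_*|^{2k}\big)+C\big(|v|^{2k-2}|v_*|^2+|v|^2|v_*|^{2k-2}\big).
\end{multline*}
We multiply by the rate $\pi|u|/N$ and sum over pairs. For the negative part we use $\sum_{j\text{ not old}}|v_i-v_j|\ge N(|v_i|/2-2)$. For the positive part we use Young's inequality and $m_1\le2$. The drift of $\tilde m_{2k}$ is then at most
\begin{equation}\label{drift}
-c\,m_{2k+1}+C\,m_{2k}\le C-c\,\tilde m_{2k}^{1+1/(2k)}.
\end{equation}
Taking expectations with $k=5$ and using Jensen's inequality, we get $\EE\,m_{10}(t)\le C(t')$ for $t\ge t'/2$, whatever the initial state.

The martingale part of $\tilde m_4$ has quadratic variation rate at most $Cm_9/N$. By Doob's inequality, its oscillation on $[t'/2,t'']$ is at most $1$ with probability $1-O(1/N)$. On this event, \eqref{drift} with $k=2$ and comparison with the corresponding differential equation bound $\tilde m_4$ on $[t',t'']$.
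\end{proof}

\begin{proposition}\label{prop:relax}
{\rm(i)} For each $\delta>0$ there are $T_2$ and $\delta'\in(0,1/2)$ with the following property. Suppose at most $\delta'N$ particles are old initially, and $N^{-1}\sum(v_i,|v_i|^2)$ is within $\delta'$ of $(0,3)$. Then the probability that $\|\mu_{T_2}-M\|>\delta$ tends to $0$ as $N\to\infty$, uniformly over such initial states.

{\rm(ii)} For Kac's process with initial velocities satisfying {\bf B} and {\bf C}, we have $\sup_{t\le T}\|\mu_t-f_t\|\to0$ in probability, for each $T$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:relax}]
Let $(\psi_l)$ be a sequence of smooth functions, dense in $C_c(\R^3)$. For each $l$, the path $\mu_t$ satisfies the time-integrated form of \eqref{B} with test function $\psi_l$, up to three errors. The first is a martingale of variance $O(1/N)$. The other two are the jumps due to pairs of old particles, and the missing drift of those pairs. On a fixed time interval both are at most $C\|\psi_l\|_\infty\delta'$.

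(i) Choose $T_2>1$ with $C_*e^{-\lambda(T_2-1)}\le\delta/2$. Given $\delta'$, the following two properties hold on $[1,T_2]$ with probability tending to $1$: we have $m_4\le C_1$, and \eqref{B} holds for each $l\le1/\delta'$ up to an error $C\|\psi_l\|_\infty\delta'$.

We claim that, for $\delta'$ small, every path with these properties and with the prescribed momentum and energy satisfies $\|\mu_{T_2}-M\|\le\delta$. If not, take a sequence of counterexamples with $\delta'\to0$. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly on $[1,T_2]$ to a weak solution of \eqref{B}. The bound on $m_4$ shows that this solution has momentum $0$ and energy $3$ at all times. This contradicts Theorem~\ref{th:LM}.

(ii) This is classical \cite{Sz}, and it also follows from the same argument. Limit paths are weak solutions starting from $f_0$. They are conservative by Lemma~\ref{lem:mom}, so they coincide with $f_t$.
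\end{proof}

\subsection{Proof of the convergence}

The initial clocks of a window may be correlated with $\zeta$ in an unknown way. The next lemma shows that they stop mattering after a bounded time.

\begin{lemma}\label{lem:old}
For $A,\delta'>0$ there is $T_0$ such that, for large $N$ and every limit law $\bar\PP$,
\[
\bar\PP\big(|V_0|^2\le4N,\text{ and more than $\delta'N$ particles are old at time }T_0\big)\le e^{-(A+1)N}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:old}]
Let $n=\lceil\delta'N\rceil$. If the particles $1,\dots,n$ are old at $T_0$, their mutual initial clocks exceed $T_0$. The law of $Y_0$ does not depend on $s$. So Proposition~\ref{prop:step}(i) bounds the probability of this event, on $\{|V_0|^2\le4N\}$, by
\[
e^{20\pi^2T_0^2}\int\exp\Big(-\frac{\pi T_0}N\sum_{i<j\le n}|v_i-v_j|\Big)\,dM^{\otimes n}.
\]
For each $j\ge2$ we have $\sum_{i<j}|v_i-v_j|\ge(j-1)|v_j-\bar v|$, where $\bar v$ is the mean of $v_1,\dots,v_{j-1}$. We integrate in $v_n,v_{n-1},\dots$ successively. Each $j>n/2+1$ contributes a factor at most $C(\delta'T_0)^{-3}$, and the others at most $1$. There are at most $2^N$ sets of $n$ particles. For large $T_0$ and $N$, the probability in the lemma is thus at most
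\[
2^Ne^{20\pi^2T_0^2}\big(C/(\delta'T_0)\big)^{\delta'N}.
\]
It remains to take $T_0$ large enough in terms of $A$ and $\delta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eq}]
Let $\delta\in(0,1)$ and $A=(h+1)/\delta$. Take $T_2$ and $\delta'\le\delta$ from Proposition~\ref{prop:relax}(i), and then $T_0$ from Lemma~\ref{lem:old}. Put $T=T_0+T_2$. Below, $o(1)$ refers to $N\to\infty$.

Let $F_N^A$ be the restriction of $F_N$ to the set where $F_N\le e^{AN}M^{\otimes N}$ and $N^{-1}\sum(v_i,|v_i|^2)$ is within $\delta'/2$ of $(0,3)$. Assumption {\bf A} gives $\int F_N\log_+(F_N/M^{\otimes N})\le hN+1$. Together with {\bf B}, this shows that $F_N^A$ has mass at least $1-\delta-o(1)$. Choose a continuous, compactly supported function $\varphi$ such that
\[
0\le\varphi\le e^{AN},\qquad\|\varphi M^{\otimes N}-F_N^A\|_{L^1}\le1/N,
\]
and such that the momentum and energy per particle are within $\delta'$ of $(0,3)$ on its support. The flow preserves the $L^1$ distance between densities. We may therefore replace the initial law by $\varphi\,\PP$, at a cost $2\delta+o(1)$ which is uniform in time and in small $\var$.

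Fix $N$, and choose sequences $\var\to0$ and $t_\var\ge T$ along which the upper limit of the supremum is attained. Set $s=t_\var-T$ and shift time by $-s$. After extraction, the quantity to be estimated converges to
\[
\bar\EE\big[\varphi(\zeta)\,\|\nu_T-dx\otimes M\|\big].
\]
On the support of $\varphi$ we have $\mathcal E\le4$. So the constant $\Gamma$ of Theorem~\ref{th:dom} is bounded in terms of $T$ alone. Let $\nu^1,\nu^2$ be the parts of $\nu_T$ carried by the particles of types $1$ and $2$, and let $\mu^1,\mu^2$ be their velocity marginals. Three kinds of events have mass $o(1)$ under $\varphi(\zeta)\bar\PP$.
\begin{itemize}
\item More than $\delta'N$ particles are old at time $T_0$. This follows from Lemma~\ref{lem:old} and $\varphi\le e^{AN}$.
\item At most $\delta'N$ particles are old at $T_0$, and $\|\mu_T-M\|>\delta$. In the comparison process this has probability $o(1)$, uniformly in $Y_0$, by the Markov property at $T_0$ and Proposition~\ref{prop:relax}(i). We then apply Theorem~\ref{th:dom}(ii).
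\item $\|\nu^l-dx\otimes\mu^l\|>\delta$ for $l=1$ or $l=2$. For independent uniform positions this has probability $o(1)$, by the law of large numbers and the bound on the energy. We then apply Theorem~\ref{th:dom}(iii).
\end{itemize}
Outside these events, $\|\nu_T-dx\otimes M\|\le2\delta'+3\delta\le5\delta$. The upper limit in the theorem is therefore at most $7\delta$. As $\delta$ is arbitrary, this ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $\delta>0$, take $T$ from Theorem~\ref{th:eq}, and enlarge it so that $C_*e^{-\lambda T}\le\delta$. For $t\ge T$, Theorem~\ref{th:LM} gives
\[
\|\mu_t-f_t\|\le\|\nu_t-dx\otimes M\|+\delta,
\]
and Theorem~\ref{th:eq} applies.

For $t\le T$, we replace the initial law by $\varphi\,\PP$ as above, and take $s=0$. Along a subsequence, the upper limit as $\var\to0$ is at most
\[
\bar\EE\Big[\varphi(\zeta)\sup_{t\le T}\|\mu_t-f_t\|\Big].
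\]
By Theorem~\ref{th:dom}(i), this is at most a constant depending on $T$ times the same expectation for Kac's process. The initial measure $\varphi M^{\otimes N}$ is within $1/N$ of $F_N^A\le F_N$. So the latter expectation tends to $0$ as $N\to\infty$, by Proposition~\ref{prop:relax}(ii).

Since $\delta$ is arbitrary, the first assertion follows. The second follows from the first and Theorem~\ref{th:LM}.
\end{proof}

\subsection{A remark on the order of the limits}

We take $\var\to0$ first because the exceptional events of Sections~\ref{sec:clocks} and~\ref{sec:kac} are estimated at equilibrium, while the initial density may be as large as $e^{AN}$. The same device gives uniformity in time, since equilibrium estimates do not depend on $t$. To treat $\var$ of the order of a power of $N$, one would have to control nearly singular collisions under the nonequilibrium law itself, for all times. The present method does not do this.

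\end{document}
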